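\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rkintro}{Remark}
\newtheorem{expintro}{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\Jaff}{J_{\mathrm{aff}}}
\newcommand{\Jsph}{J^w_{\mathrm{sph}}}
\newcommand{\Gpma}{G^{\mathrm{pma}}}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\nub}{nub}
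\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The nub in completions of RGD systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bischof and Marquis computed the nub of every element of a scheme-theoretic Kac--Moody group over a finite field, and bounded the nub in completions of general RGD systems. We give an exact geometric formula in every dense completion with property (FPRS) of an RGD system with finite root groups and torus, for all elements whose support has no component of rank~$2$. In rank~$2$ the nub depends on arithmetic data, and for Kac--Moody groups we identify the additional factors. This describes the nub of every element in the geometric completion of a Kac--Moody group over any finite field.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a totally disconnected locally compact (tdlc) group and let $g\in H$. The elements $h$ with $g^nhg^{-n}\to1$ form the \emph{contraction group} $\con(g)$. Its failure to be closed is measured by the compact group
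\[ \nub(g)=\ov{\con(g)}\cap\ov{\con(g\inv)}, \]
the \emph{nub} of $g$, which goes back to Baumgartner and Willis (\cite{BW04}, \cite{Wi14}). Nubs vanish in linear groups over local fields, and few nontrivial ones are known explicitly.

Completions of a Kac--Moody group $G$ over a finite field supply many nontrivial nubs, by \cite{BRR08} and \cite{Ma14}; see also \cite{Re24} for fixed points of nubs in non-positively curved spaces. In \cite{BM25}, Bischof and Marquis determined all nubs in the scheme-theoretic completion $\Gpma$, using the coordinates given by imaginary root groups. There are two natural situations without such coordinates. First, in small characteristic the closure $\ov G$ of $G$ in $\Gpma$ can be a proper subgroup. The geometric completion of $G$ is a quotient of $\ov G$, and nubs do not in general restrict to closed subgroups. Second, many RGD systems do not come from split Kac--Moody groups, and their commutation relations need not even be linearizable (\cite{RR06}, \cite{Bi26}). In these situations \cite{BM25} gives an upper and a lower bound for the nub. What the bounds leave undetermined is the intersection of the nub with the fixator of an apartment. The purpose of this paper is to compute it.

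Throughout, $(G,(U_\alpha)_{\alpha\in\Phi})$ is an RGD system of type $(W,S)$, where $S$, the root groups and the torus $T$ are finite. It acts on a building $\mathcal B$ with fundamental apartment $\Sigma$ and fundamental chamber $c$. We write $R_K(c)$ for the residue of type $K\subseteq S$ containing $c$, and $U_+$ for the group generated by the positive root groups. By a \emph{completion} we mean a first countable tdlc group $H$ containing $G$ as a dense subgroup, to which the action on $\mathcal B$ extends with compact open chamber stabilizers, and which satisfies:
\begin{itemize}
\item[(FPRS)] every identity neighborhood contains all but finitely many positive root groups.
\end{itemize}
This condition is due to Caprace and R\'emy, and is also the hypothesis of the lower bound in \cite{BM25}. It holds for $\ov G\le\Gpma$, and for the geometric completions of Kac--Moody groups, of the groups in \cite{RR06} and of almost all $2$-spherical RGD systems (\cite[Proposition~4]{CR09}).

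By \cite[Remark~4.1 and Proposition~4.3]{BM25}, every nontrivial nub in $H$ is conjugate to $\nub(\tw)$, where $\tw\in G$ lifts a straight and standard element $w\in W$ (see \S\ref{ss:cox}). For such $w$ let $J=\supp(w)$ and $L_w=\{w^nc\mid n\in\ZZ\}$, and set
\[ K=J^\perp\cup\Jaff\cup\Jsph,\qquad U_{(K)}=\Fix_{U_+}(R_K(c)). \]
Here $J^\perp$ consists of the elements of $S\setminus J$ commuting with $J$, the set $\Jaff$ is the union of the affine components of the Coxeter diagram of $J$ (including all those of rank~$2$), and $\Jsph$ is the largest spherical subset of $J\setminus\Jaff$ whose parabolic subgroup is normalized by $w$.

\begin{thmintro}\label{thmA}
Let $H$ be a completion of an RGD system and let $w\in W$ be straight and standard. If no component of $\supp(w)$ has rank~$2$, then
\[ \nub(\tw)=\Fix_H(L_w)\cap\ov{U_{(K)}}. \]
\end{thmintro}

\begin{expintro}
If $W$ is irreducible and not affine, $J=S$ and $\Jsph=\varnothing$, then $\nub(\tw)$ is the full fixator of $L_w$ in $\ov{U_+}$. Thus the upper bound of \cite{BM25} is attained, whatever the root groups and commutation relations are.
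\end{expintro}

Let $M=\Fix_{\ov{U_+}}(\Sigma)$. If $W$ is infinite dihedral, the roots form two chains under inclusion. Their root groups topologically generate two subgroups $E^+$ and $E^-$ of $H$, and we define
\[ D=D^+D^-,\qquad D^\pm=M\cap\ov{\langle gE^\pm g\inv\mid g\in M\rangle}. \]
In general, for a non-spherical $J'\subseteq S$ of rank~$2$, let $D_{J'}$ be the group obtained in this way inside the closure of the Levi subgroup of type $J'$.

\begin{thmintro}\label{thmB}
Let $G$ be a simply connected Kac--Moody group over a finite field, and let $H$ be $\ov G$ or the geometric completion of $G$. For every straight and standard $w\in W$,
\[ \nub(\tw)=\big(\Fix_H(L_w)\cap\ov{U_{(K)}}\big)\cdot\prod_{J'}D_{J'}, \]
where $J'$ runs over the components of $\supp(w)$ of rank~$2$.
\end{thmintro}

The size of the factors $D_{J'}$ is an arithmetic question. For $q=p^e$ with $p$ prime, call a pair of integers $(m,n)$ \emph{exceptional} if there are $a,b\in\ZZ/e\ZZ$ with
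\[ m\equiv p^a+p^b\quad\text{and}\quad n\equiv p^{-a}+p^{-b}\pmod{q-1}. \]
Call it \emph{generic} if it is not exceptional and neither $m$ nor $n$ is congruent to a power of $p$ modulo $q-1$.

\begin{thmintro}\label{thmC}
Let $H$ be any completion of the simply connected Kac--Moody group over $\FF_q$ with matrix $\begin{psmallmatrix}2&-m\\-n&2\end{psmallmatrix}$, where $m,n\ge2$, and let $w\in W$ have infinite order.
\begin{enumerate}
\item If $(m,n)$ is generic, then $\nub(\tw)=M$.
\item If $(m,n)$ is exceptional, then $\nub(\tw)$ acts trivially on $\mathcal B$, while $M$ acts through an infinite group.
\end{enumerate}
\end{thmintro}

The new part is (1). The groups in (2) are matrix groups over skew Laurent series. These occur in Gr\"uninger's work on twin trees inducing a Moufang set at infinity (see \cite[Theorem~2.16]{CG14}), and the case $m\equiv n\equiv2$ is used in \cite{Ma14}.

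\begin{corintro}\label{corD}
Let $G$ and $w$ be as in Theorem~\ref{thmB}. Suppose that for each rank~$2$ component of $\supp(w)$ the Cartan matrix is affine or its pair $(m,n)$ is generic. Then
\[ \nub_{\ov G}(\tw)=\ov G\cap\nub_{\Gpma}(\tw). \]
\end{corintro}

\begin{expintro}
The pair $(3,3)$ is generic over $\FF_8$ and exceptional over $\FF_4$. For both fields $\ov G\cap\nub_{\Gpma}(\tw)=M$ by \cite{BM25}. Hence the equality in Corollary~\ref{corD} holds over $\FF_8$ and fails over $\FF_4$. Over $\FF_8$ the formula of Theorem~\ref{thmA} fails, its right-hand side being trivial. So neither statement holds without an assumption on rank~$2$ components.
\end{expintro}

\begin{rkintro}
Property (FPRS) cannot be omitted either. Consider the Kac--Moody group $G$ of rank~$3$ over $\FF_2$ with all off-diagonal Cartan integers equal to $-2$. Its defining relations have even length in the nontrivial root elements, so there is a homomorphism $G\to\ZZ/2\ZZ$ which is nontrivial on each root group. In the closure of $G$ in $\Gpma\times\ZZ/2\ZZ$ no nub contains a root group. But for $w=s_1s_2s_3$ the right-hand side of Theorem~\ref{thmA} contains the simple root group of $s_2$.
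\end{rkintro}

\begin{rkintro}
Two questions in rank~$2$ are not settled here. We do not compute the index of $D$ in $M$ for pairs that are neither generic nor exceptional. We also do not know whether $\nub(\tw)=D$ for every RGD system of infinite dihedral type; Proposition~\ref{prop:tree} gives a sufficient condition.
\end{rkintro}

\subsection*{Overview}
Section~\ref{sec:prelim} collects the results we quote. In Section~\ref{sec:straight} we prove two tools: a criterion for a subgroup to be the whole fixator of $L_w$, and the fact that reflections in certain \emph{extremal} roots act trivially on $M$ modulo the nub. Section~\ref{sec:extremal} shows that extremal roots are abundant in indefinite type. Elements of full support are treated in Section~\ref{sec:full}, and Theorem~\ref{thmA} follows in Section~\ref{sec:general}. Section~\ref{sec:rank2} deals with rank~$2$ and proves the remaining statements.

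\section{Preliminaries}\label{sec:prelim}

We use \cite{AB08} for Coxeter groups, buildings and RGD systems, and \cite{Ma18} for Kac--Moody groups.

\subsection{Nubs}
For $g\in H$, let $P_g$ be the group of all $h$ such that $\{g^nhg^{-n}\mid n\ge0\}$ is relatively compact. A subgroup is \emph{$g$-stable} if $g$ normalizes it. Contraction groups and nubs are unchanged when $g$ is replaced by a positive power. The next facts are from \cite[\S3]{BW04}, \cite[\S\S3--4]{Wi14} and \cite[Proposition~4.11]{Re16}.
\begin{itemize}
\item[(N1)] The group $P_g$ normalizes $\con(g)$, and $\ov{\con(g)}=\con(g)\nub(g)\le P_g$. Moreover, $\nub(g)=\ov{\con(g)}\cap P_{g\inv}=\ov{\con(g)\cap\nub(g)}$.
\item[(N2)] If $X$ is compact and $g$-stable, the nub of $g$ on $X$ is
\[ \nub_X(g)=\ov{X\cap\con(g)}=\ov{X\cap\con(g\inv)}. \]
It lies in every open $g$-stable subgroup of $X$, and is the intersection of the normal ones. In particular, it is normalized by each element of $P_g\cup P_{g\inv}$ which normalizes $X$.
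\item[(N3)] The quotient map by a compact normal $g$-stable subgroup sends the nub onto the nub. Consequently, if a compact group $X$ is a finite product of closed normal $g$-stable subgroups $X_i$, then $\nub_X(g)=\prod_i\nub_{X_i}(g)$.
\end{itemize}

\subsection{Coxeter systems}\label{ss:cox}
We view roots both as half-apartments of $\Sigma$ and as unit vectors of the geometric representation $(\RR^S,(\cdot,\cdot))$. The reflection in $\alpha$ is $r_\alpha$. Distinct roots $\alpha,\beta$ are nested if and only if $(\alpha,\beta)\ge1$. Only finitely many products $(\alpha,\beta)$ lie strictly between $-1$ and $1$, and bounded subsets of $\RR^S$ contain finitely many roots (\cite{BH93}, \cite{Kr09}). For $I\subseteq S$ put $\Sigma_I=W_Ic$, and let $\Phi(I)$ be the set of roots whose wall cuts $\Sigma_I$.

A subgroup $W'$ generated by reflections is a Coxeter group with a canonical set $\Pi'\subseteq\Phi_+$ of simple roots \cite{Dy90}. For distinct $\beta,\beta'\in\Pi'$ we have $(\beta,\beta')=-\cos(\pi/k)$ if $r_\beta r_{\beta'}$ has finite order $k$, and $(\beta,\beta')\le-1$ otherwise. Each $r_\beta$ with $\beta\in\Pi'$ permutes the positive roots $\alpha\neq\beta$ with $r_\alpha\in W'$.

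An element $w\ne1$ is \emph{straight} if $\ell(w^n)=n\ell(w)$ for all $n\ge0$. Its support $J$ is the smallest set with $w\in W_J$. In this case $W_J$ is the smallest parabolic subgroup containing $w$, and the projection $w_{J'}$ to each component $J'$ of $J$ is straight (\cite[Lemma~2.6]{BM25}). If $J'$ is \emph{indefinite}, meaning neither spherical nor affine, there is a largest finite parabolic subgroup of $W_{J'}$ normalized by $w_{J'}$. One calls $w$ \emph{standard} if all these subgroups are standard parabolic; their product is then $W_{\Jsph}$. Every straight element is $W_J$-conjugate to a straight and standard one (\cite[\S2.3]{BM25}).

For $x\in W$ of infinite order, set
\[ \Phi_x=\{\alpha\in\Phi\mid x^nc\in\alpha\text{ and }x^{-n}c\notin\alpha\text{ for all large }n\}. \]
Up to sign these are the roots whose wall is transverse to an axis of $x$ in the Davis complex; they are studied in \cite{Kr09} and \cite{CM13}. We have $\Phi_{x^n}=\Phi_x$ for $n>0$ and $\Phi_{vxv\inv}=v\Phi_x$, and $\Phi_x$ consists of finitely many infinite $\langle x\rangle$-orbits.

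Some power of $x$ is conjugate to a straight element. Indeed, pass to a power fixing the finitely many roots whose wall contains a given axis, and take a chamber $d$ containing a generic point of this axis. Then no wall is crossed twice by the sequence $(x^nd)_{n\in\ZZ}$.

We call $x$ \emph{full} if $\Phi_x$ spans $\RR^S$. For straight $x$ this means $\supp(x)=S$. If $W$ is irreducible indefinite and $x$ is full, then:
\begin{itemize}
\item[(C1)] $\langle x\rangle$ has finite index in its centralizer (\cite[Corollary~6.3.10]{Kr09});
\item[(C2)] a proper parabolic subgroup contains $r_\alpha$ for only finitely many $\alpha\in\Phi_x$ (a consequence of \cite[Corollary~2.12]{CM13}).
\end{itemize}

\subsection{Completions}
Let $N\le G$ be the stabilizer of $\Sigma$, so that $N/T=W$, and let $\wt x\in N$ denote a lift of $x\in W$. As $T$ is finite, any two lifts have a common power, hence the same nub. Let $H_d$ be the stabilizer of a chamber $d$. For $\Psi\subseteq\Phi$ and $\varnothing\ne\Omega\subseteq\Sigma$, put
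\begin{gather*}
U(\Psi)=\langle U_\alpha\mid\alpha\in\Psi\rangle,\qquad E(\Psi)=\ov{U(\Psi)},\qquad \Phi[\Omega]=\{\alpha\in\Phi\mid\alpha\supseteq\Omega\},\\
E_\Omega=E(\Phi[\Omega]),\qquad V_\Omega=\bigcap_{d\in\Omega}E_{\{d\}}.
\end{gather*}
The group $V=V_c=\ov{U_+}$ is compact and open, since $H_c=TV$. By \cite[Lemmas~3.3--3.5]{BM25}, for $d,d'\in\Sigma$ we have
\begin{equation}\label{eq:unip}
V_d\cap H_{d'}\le V_{d'}\quad\text{and}\quad U(\Phi[d])\cap H_{d'}\le U(\Phi[d']).
\end{equation}
If $d,d'$ are adjacent and $\alpha$ contains $d$ but not $d'$, then $V_d=U_\alpha\ltimes V_{\{d,d'\}}$, and $V_{\{d,d'\}}$ fixes their panel pointwise. In particular $M=V_\Sigma$, which is normalized by $N$. Recall also that $U_+\cap M=1$.

From (FPRS) we obtain, for $x\in W$:
\begin{equation}\label{eq:fprs}
\text{if each chamber of $\Sigma$ lies in $x^n\Omega$ for all large $n$, then }E_\Omega\le\con(\wt x).
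\end{equation}

For $I\subseteq S$, the Levi subgroup $G^I=U(\Phi(I))$ carries an RGD system with building $R_I(c)$, and $H^I=\ov{G^I}$ is a completion of it. Its subgroups corresponding to $U_+,V,M$ are denoted by $U_+^I,V^I,M^I$. A chamber of $\Sigma$ and its projection to $\Sigma_I$ lie in the same roots of $\Phi(I)$. So \eqref{eq:unip}, applied to $H^I$, gives:
\begin{equation}\label{eq:levi}
\text{$g\in V^I$ fixes $d\in\Sigma$ if and only if it fixes the projection of $d$ to $\Sigma_I$.}
\end{equation}
Thus $M^I=V^I\cap M$. We also use that an automorphism fixing $R_I(c)$ and $R_{I'}(c)$ pointwise, where $I'\subseteq I^\perp$, fixes $R_{I\cup I'}(c)$ pointwise (\cite[Lemma~2.10]{BM25}).

Here are the bounds of Bischof and Marquis.

\begin{proposition}[{\cite[Proposition~5.2, Theorem~5.6, Proposition~5.11]{BM25}}]\label{prop:BM}
If $w$ is straight, then $\nub(\tw)\le V_{L_w}$. If $w$ is also standard, let $K$ be as in the introduction and put $\Omega_w=L_w\cup\Sigma_K$. Then:
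\begin{enumerate}
\item $\nub(\tw)$ fixes $\Omega_w$ and $R_{J^\perp\cup\Jsph}(c)$ pointwise;
\item $U_\alpha\le\con(\tw)\cap\con(\tw\inv)$ for all $\alpha\supseteq\Omega_w$, and so $E_{\Omega_w}\le\nub(\tw)$.
\end{enumerate}
\end{proposition}

The following lemma is a relative version of \cite[Proposition~3.8]{BM25}.

\begin{lemma}\label{lem:straighten}
If $\varnothing\neq\Omega\subseteq\Omega'\subseteq\Sigma$, then $V_\Omega=E(\Phi[\Omega]\setminus\Phi[\Omega'])\,V_{\Omega'}$. In particular $V_\Omega=E_\Omega M$.
\end{lemma}
\begin{proof}
Fix $d_0\in\Omega$ and let $g\in V_\Omega$. The set $F$ of chambers of $\conv(\Omega')$ fixed by $g$ is convex. If it is a proper subset, choose $d'\in\conv(\Omega')\setminus F$ closest to $d_0$. It is adjacent to some $d\in F$. The root $\alpha$ containing $d$ but not $d'$ contains $F$ and does not contain $\Omega'$. For a suitable $u\in U_\alpha$, the element $ug$ fixes $F\cup\{d'\}$. Iterate, and pass to a limit in the compact group $E(\Phi[\Omega]\setminus\Phi[\Omega'])$.
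\end{proof}

\section{Decompositions along a straight element}\label{sec:straight}

In this section $w$ is straight. We abbreviate
\[ L=L_w,\qquad Z=\nub(\tw),\qquad C^\pm=\ov{\con(\tw^{\mp1})}. \]
The compact $\tw$-stable group $V_L$ normalizes $C^\pm$, and (N1) gives
\begin{equation}\label{eq:CV}
Z=\nub_{V_L}(\tw)=C^\pm\cap V_L=C^+\cap C^-V_L.
\end{equation}

\subsection{Middle terms}
Repeating a reduced word for $w$ gives a minimal gallery $(c_i)_{i\in\ZZ}$ with $c_{n\ell(w)}=w^nc$. Let $\alpha_i$ be the root containing $c_i$ but not $c_{i-1}$, so that $\Phi_w=\{\alpha_i\mid i\in\ZZ\}$. Set
\[ U_i^\pm=U_{\pm\alpha_i},\quad E_i^+=E(\{\alpha_k\mid k\le i\}),\quad E_j^-=E(\{-\alpha_k\mid k\ge j\}),\quad E^\pm=\bigcup_iE_i^\pm. \]
For $i<j$ put $V_{i,j}=V_{\{c_i,c_{j-1}\}}$. Then $V_{0,1}=V$, and $V_{i-1,j}$ and $V_{i,j+1}$ are normal in $V_{i,j}$.

The commutation relations give $E_i^+=U_i^+E_{i-1}^+$, and by (FPRS) these groups shrink to $1$ as $i\to-\infty$. Hence $E^+\cap H_{c_i}=E_i^+$ and $E^+\le\con(\tw\inv)$. Likewise $E^-\cap H_{c_{j-1}}=E_j^-$ and $E^-\le\con(\tw)$. Two applications of Lemma~\ref{lem:straighten} yield
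\[ V_{i,j}=E_j^-\,V_L\,E_i^+. \]
No nontrivial element of $E^-$ fixes $c_k$ for all large $k$, and similarly for $E^+$ with $k$ very negative. So each $g\in E^-V_LE^+$ has a unique factorization. We denote its \emph{middle term} by $\mu(g)\in V_L$. The map $\mu$ commutes with conjugation by $\tw$, and it is continuous on each compact group $V_{i,j}$.

\begin{lemma}\label{lem:C}
We have $C^\pm=E^\pm Z$, and each $E_i^\pm Z$ is a group normalized by $V_L$. Moreover, $Z\cap M=\nub_M(\tw)$.
\end{lemma}
\begin{proof}
An element of $\con(\tw\inv)$ lies in $V_{\{c_k\mid k\ge i\}}=E_i^+V_L$ for some $i$, hence in $E^+Z$ by \eqref{eq:CV}. Thus $C^+=E^+Z$ and $E_i^+Z=C^+\cap H_{c_i}$. The same argument applies to $C^-$.

Clearly $\nub_M(\tw)\le Z\cap M$. Let $g\in Z\cap M$ and let $O\le H$ be an open subgroup. Choose a finite nonempty $F\subseteq\Sigma$ with $E_F\le O$. By (N1) there is $h\in\con(\tw)\cap Z\cap Og$ fixing $F$. The set $\Omega$ of chambers of $\Sigma$ fixed by $h$ satisfies the assumption of \eqref{eq:fprs}, so $E_\Omega\le\con(\tw)\cap O$. Write $h=ug'$ with $u\in E_\Omega$ and $g'\in M$. Then $g'\in\con(\tw)\cap M\cap Og$. Hence $g\in\nub_M(\tw)$.
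\end{proof}

\begin{lemma}\label{lem:pairs}
Let $A$ be an open $\tw$-stable subgroup of $V_L$, and put $X_{i,j}=E_j^-AE_i^+$ for $i<j$.
\begin{enumerate}
\item If $j-i$ is large, then $\mu(E_i^+E_j^-)\subseteq A$.
\item Let $r\ge0$. If $\mu(U_i^+U_j^-)\subseteq A$ whenever $j-i>r$, then $X_{i,j}$ is a group whenever $j-i>r$.
\item If this holds with $r=0$ and $E_L\le A$, then $A=V_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take an open subgroup $O\le H$ with $O\cap V_L\le A$. After conjugating by a power of $\tw$, we may assume that $-i$ and $j$ are both large. Then $E_i^+,E_j^-\le O$, and so $\mu(E_i^+E_j^-)\subseteq O$.

(2) Since $Z\le A$, the sets $E_j^-A$ and $AE_i^+$ are groups. By (1), for large $j-i$ the compact set $X_{i,j}$ is closed under products, hence is a group. We proceed by descending induction on $j-i>r$. The group $X'=X_{i-1,j+1}$ is the intersection of $V_{i-1,j+1}$ with each of the groups $X_{i,j+1}$ and $X_{i-1,j}$. It is therefore normalized by $U_i^+$ and $U_j^-$. For $x\in U_i^+$ and $y\in U_j^-$, the commutator $y\inv xyx\inv$ lies in $V_{i-1,j+1}$ and has middle term $\mu(xy)\in A$, so it lies in $X'$. Thus $X_{i,j}=U_j^-X'U_i^+$ is a group.

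(3) The compact group $X_{0,1}$ contains all positive root groups, so it equals $V$.
\end{proof}

\subsection{The action of reflections}

\begin{definition}
Let $x\in W$ have infinite order. A root $\gamma\in\Phi_x$ is \emph{extremal} if there is no $\alpha\in\Phi_x$ with $\alpha\supsetneq\gamma$ and $-r_\gamma\alpha\in\Phi_x$.
\end{definition}

\begin{proposition}\label{prop:reflection}
Let $x\in W$ have infinite order and let $\gamma\in\Phi_x$ be extremal. Then $r_\gamma$ has a lift $\nu\in N$ such that $\nu\inv g\nu\in g\nub_M(\wt x)$ for all $g\in M$.
\end{proposition}
\begin{proof}
Passing to a conjugate of a power, we may assume that $x=w$ is straight. Let $\gamma=\alpha_k$, and choose $\nu=uu'u''$ with $u,u''\in U_\gamma\le C^+$ and $u'\in U_{-\gamma}\le C^-$. Put $\Psi=\{\alpha\in\Phi_w\mid\alpha\supsetneq\gamma\}$. A root nested strictly between $\gamma$ and an element of $\Psi$ belongs to $\Psi$, so $U_\gamma$ normalizes $E(\Psi)$.

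For $\alpha\in\Psi$, the root $r_\gamma\alpha$ contains $-\gamma$, hence contains $c_i$ for all $i<k$. By extremality it is not in $-\Phi_w$, so it contains $L$. Since $E_{-\gamma}\le C^-$ by \eqref{eq:fprs}, we obtain
\begin{equation}\label{eq:reflected}
\nu\inv E(\Psi)\nu\le C^-\cap V_L=Z.
\end{equation}

Let $g\in M$. Then $u\inv gu\in V_{\gamma\cup\{c_{k-1}\}}$, so Lemma~\ref{lem:straighten} provides $h\in V_L\cap E(\Psi)\,u\inv gu$. As $h\in C^+g$, we have $hZ=gZ$. Moreover $uhu\inv\in E(\Psi)g$. By \eqref{eq:reflected}, the element $h'=\nu\inv uhu\inv\nu$ therefore lies in $Z\nu\inv g\nu\subseteq V_L$.

Finally,
\[ u'^{-1}hu'=u''h'u''^{-1}. \]
The left side is in $C^-h$ and the right side is in $C^+h'$, so \eqref{eq:CV} gives $hZ=h'Z$. Thus $g\inv\nu\inv g\nu\in Z\cap M=\nub_M(\tw)$.
\end{proof}

\section{Extremal roots in Coxeter groups}\label{sec:extremal}

In this section $W$ is irreducible indefinite; in particular $|S|\ge3$. If $\gamma\in\Phi_x$ is not extremal, there are roots $\gamma'\supsetneq\gamma\supsetneq\gamma''$ in $\Phi_x$ with
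\begin{equation}\label{eq:mean}
\gamma'+\gamma''=2\kappa_\gamma\gamma,\qquad\kappa_\gamma=(\gamma,\gamma')\ge1.
\end{equation}

\begin{lemma}\label{lem:dihedral}
Suppose that $x=r_\beta r_{\beta'}$ has infinite order and is full. Then $\beta$, $\beta'$ and the extremal roots of $\Phi_x$ span $\RR^S$.
\end{lemma}
\begin{proof}
Choose the signs so that $(\beta,\beta')\le-1$. Suppose that equality holds, and set $\delta=\beta+\beta'$. Then $x\delta=\delta$ and $(x-1)^2\gamma=-4(\gamma,\delta)\delta$ for all $\gamma$. For $\gamma\in\Phi_x$, the roots $x^n\gamma$ and $x^{-n}\gamma$ eventually have opposite signs, which forces $(\gamma,\delta)=0$. So $\delta$ is in the radical of the form. Its coefficients have constant sign, because the vectors $x^n\beta=\beta+2n\delta$ are roots. This makes $W$ affine, a contradiction.

Hence $P=\RR\beta+\RR\beta'$ is a hyperbolic plane. The element $x$ is trivial on $P^\perp$, and the two isotropic lines of $P$ are its other eigenspaces. No $\gamma\in\Phi_x$ is orthogonal to one of these lines, since $x^n\gamma$ is unbounded both as $n\to\infty$ and as $n\to-\infty$.

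Let $\pi$ be the orthogonal projection to $P^\perp$. The set $\pi(\Phi_x)$ is finite and spans $P^\perp$. So it suffices to show that $\gamma\in\Phi_x$ is extremal whenever $\pi(\gamma)$ is a nonzero vertex of the convex hull of $\pi(\Phi_x)\cup\{0\}$. Otherwise \eqref{eq:mean} gives $\kappa_\gamma=1$ and $\pi(\gamma')=\pi(\gamma)$. Then $\gamma'-\gamma$ is a nonzero isotropic vector of $P$ orthogonal to $\gamma$, which is impossible.
\end{proof}

The next proof adapts the Choquet--Deny argument for positive harmonic functions.

\begin{lemma}\label{lem:exists}
If $x$ is full, then $\Phi_x$ contains an extremal root.
\end{lemma}
\begin{proof}
Suppose not. We may assume that $x$ is straight, and order $\Phi_x$ along its gallery. Choose $\gamma',\gamma''$ as in \eqref{eq:mean} for all $\gamma\in\Phi_x$, equivariantly under $\langle x\rangle$, and draw arrows from $\gamma$ to $\gamma'$ and to $\gamma''$. The first kind of arrow points backward in the order, and the second forward.

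Take $\gamma_0$ above a strongly connected component without outgoing arrows of the finite quotient graph $\Phi_x/\langle x\rangle$. Let $\Psi$ be the set of roots reachable from $\gamma_0$. The monoid $\{n\mid x^n\gamma_0\in\Psi\}$ has elements of both signs: follow one kind of arrow for a long time, then return to the orbit of $\gamma_0$ in a bounded number of steps. So it is a nonzero subgroup of $\ZZ$, and $\Psi$ is strongly connected. Replacing $x$ by a power, we have $x\Psi=\Psi$. Now \eqref{eq:mean} yields a minimum principle: \emph{a linear form attaining a nonpositive minimum on $\Psi$ is constant on $\Psi$.}

Let $F$ be the span of $\Psi$, and let $\mathcal C\subseteq F^*$ be the cone of forms which are nonnegative on $\Psi$. It is closed and contains no line, and its nonzero elements are positive on $\Psi$. For $\gamma\in\Psi$, the form $(\gamma,\cdot)$ is greater than $-1$ on $\Phi_x$, because any two roots of $\Phi_x$ intersect, as do their opposites. So it takes finitely many nonpositive values on $\Psi$. It also takes the value $1$, and hence belongs to $\mathcal C$ by the minimum principle.

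For $f\in\mathcal C$ we have $f(\gamma'),f(\gamma'')\le2\kappa_\gamma f(\gamma)$. Since $\Psi$ is strongly connected with finitely many orbits, there is a constant $a$ such that $af-f\circ x\in\mathcal C$. Thus every extreme ray of $\mathcal C$ is spanned by an eigenvector of $x$ with positive eigenvalue. Two such eigenvectors $f_1,f_2$ with the same eigenvalue are proportional: the ratio $f_1/f_2$ takes finitely many values on $\Psi$, and the minimum principle applies to $f_1-\min(f_1/f_2)f_2$. There cannot be three of them, say $f_1,f_2,f_3$, with strictly increasing eigenvalues. Indeed, for small $\varepsilon>0$ the form $\varepsilon(f_1+f_3)-f_2$ would be negative at $\gamma_0$ and positive outside a finite subset of $\Psi$.

Hence $\mathcal C$ spans a space of dimension at most $2$, and the bilinear form has rank at most $2$ on $F$. If it is positive semidefinite on $F$, then nested roots of $\Psi$ agree modulo the radical, and the rank is $1$. So $F$ modulo its radical is a line or a hyperbolic plane. In neither case are there three unit vectors with pairwise nonpositive products. The infinite reflection group $\langle r_\gamma\mid\gamma\in\Psi\rangle$ therefore has just two canonical simple roots $\beta,\beta'$.

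This infinite dihedral group is normalized by $x$, so $x^2$ commutes with $y=r_\beta r_{\beta'}$. By (C1) we get $\Phi_x=\Phi_y$, after possibly interchanging $\beta$ and $\beta'$. As $|S|\ge3$, Lemma~\ref{lem:dihedral} provides an extremal root, a contradiction.
\end{proof}

\begin{proposition}\label{prop:gamma}
Let $\Gamma\le W$ contain an element of infinite order. Suppose that every $x\in\Gamma$ of infinite order is full, and that $r_\gamma\in\Gamma$ for every extremal $\gamma\in\Phi_x$. Then $W$ is of compact hyperbolic type and $\Gamma$ has finite index in $W$.
\end{proposition}
\begin{proof}
Let $W'$ be generated by the reflections in $\Gamma$. It is infinite, because by Lemma~\ref{lem:exists} it contains the reflections in an infinite orbit of roots. Finite subgroups of $W$ have bounded order, so the canonical simple roots of $W'$ contain a finite minimal non-spherical subset $\Pi''$. The infinite Coxeter group $W''$ it generates contains two reflections whose product $y$ has infinite order.

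An extremal $\gamma\in\Phi_y$ is a root of $W'$ whose sign is changed by an element of $W''$. Hence $\gamma\in\pm W''\Pi''$. By Lemma~\ref{lem:dihedral}, the set $\Pi''$ spans $\RR^S$. Thus $W''$ is minimal non-spherical of rank at least $3$, and so it is affine or compact hyperbolic (\cite[Ch.~V, \S4, Exercises]{Bo68}). It is not affine, since the form on $\RR^S$ is indefinite. Hence $\Pi''$ is a basis and $W''$ is a cocompact lattice in $\mathrm O(|S|-1,1)$. The discrete group $W$ therefore contains $W''$ with finite index, and its fundamental chamber, which lies in that of $W''$, is a compact hyperbolic simplex.
\end{proof}

\section{The nub of elements of full support}\label{sec:full}

\subsection{Indefinite type}
We keep the notation of Section~\ref{sec:straight}. The first lemma holds for every type.

\begin{lemma}\label{lem:proper}
Let $w$ be straight and standard with support $J$. Then $M=\nub_M(\tw)\,M^{J\cup J^\perp}$.
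\end{lemma}
\begin{proof}
Put $I=J\cup J^\perp$ and $A=Z\,(V^I\cap V_L)$. As $E_0^+$ and $E_1^-$ lie in $V^I$, so do the middle terms of $E_0^+E_1^-$. Hence $E_1^-AE_0^+$ is a compact group. It contains $V^I$, and by Proposition~\ref{prop:BM} all remaining positive root groups. So it equals $V$, and $A=V_L$.

Write $g\in M$ as $zh$ with $z\in Z$ and $h\in V^I$. Then $h$ fixes $\Omega_w\subseteq\Sigma_I$. Lemma~\ref{lem:straighten}, applied in $H^I$, gives $h\in E_{\Omega_w}M^I\subseteq ZM^I$. Thus $g\in(Z\cap M)M^I$, and Lemma~\ref{lem:C} concludes.
\end{proof}

\begin{theorem}\label{thm:indef}
Let $W$ be irreducible indefinite, and let $w$ be straight and standard with support $S$. Then $M\le\nub(\tw)$, and consequently $\nub(\tw)=V_{\Omega_w}$.
\end{theorem}
\begin{proof}
The second assertion follows from the first by Proposition~\ref{prop:BM}, since $V_{\Omega_w}=E_{\Omega_w}M$.

Put $I=\Jsph$. The roots of $\Phi(I)$ are fixed by a power of $w$, so those containing one chamber of $L$ contain all of $L$. Hence $U_+^I$ is a finite $\tw$-stable subgroup of $V_L$. By Proposition~\ref{prop:BM} we have $E_L\le ZU_+^I$. Moreover,
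\begin{equation}\label{eq:finite}
C^+U_+^I\cap M\le Z.
\end{equation}
Indeed, if $hu\in M$ with $h\in C^+$ and $u\in U_+^I$, then $h\in C^+\cap V_L=Z$ fixes $\Sigma_I$. So $u$ fixes $\Sigma_I$, and $u=1$.

\smallskip
\emph{Claim 1: $\wt vM^{I'}\wt v\inv\le Z$ for all $v\in W$ and $I'\subsetneq S$.}

By (C2), only finitely many walls of $\Phi_w$ cut $v\Sigma_{I'}$. So the projection of $w^nc$ to $v\Sigma_{I'}$ is a constant chamber $d$ for large $n$. The group $\wt vM^{I'}\wt v\inv$ lies in $E(\Psi)$, where $\Psi$ consists of the roots in $v\Phi(I')$ containing $d$. Each of these contains $w^nc$ for large $n$, hence belongs to $\Phi_w$ or contains $L$. Therefore $E(\Psi)\le C^+U_+^I$, and \eqref{eq:finite} applies.

\smallskip
\emph{Claim 2: $E_\sigma\cap M\le Z$ for every nonempty intersection $\sigma$ of two roots.}

By Lemma~\ref{lem:C} and the finiteness of $T$, the group $Z\cap M$ is the intersection of the open subgroups $A\le M$ normalized by $T$ and $\tw$. Fix such an $A$, and let $\Gamma\le W$ be the image of its normalizer in $N$. If $x\in\Gamma$ has infinite order, then $\nub_M(\wt x)\le A$. By Proposition~\ref{prop:reflection}, $\Gamma$ then contains $r_\gamma$ for each extremal $\gamma\in\Phi_x$.

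Suppose that some such $x$ is not full. A power of $x$ is conjugate to a straight and standard element with support $J'\ne S$, and $I'=J'\cup J'^\perp\neq S$ by irreducibility. Lemma~\ref{lem:proper} and Claim~1 give $M=\nub_M(\wt x)(Z\cap M)$, so $A=M$.

Otherwise Proposition~\ref{prop:gamma} applies. Then $\Sigma$ tessellates a hyperbolic space of dimension at least $2$, on which $\Gamma$ acts cocompactly. The boundary at infinity of $\sigma$ has nonempty interior, and this interior contains the repelling fixed point of a hyperbolic element $x\in\Gamma$. By \eqref{eq:fprs} we get $E_\sigma\cap M\le\con(\wt x)\cap M\le A$. This proves the claim.

\smallskip
Now let $i<j$ and $\sigma=\alpha_i\cap(-\alpha_j)$, so that $U_i^+U_j^-\subseteq E_\sigma$. Applying Lemma~\ref{lem:straighten} to the inclusions $\sigma\subseteq\sigma\cup\{c_k\mid k\ge i\}\subseteq\sigma\cup\{c_k\mid k\in\ZZ\}$, we find
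\[ V_\sigma\subseteq(E_j^-\cap E_\sigma)\,V_{\sigma\cup L}\,(E_i^+\cap E_\sigma). \]
Hence, by Claim~2,
\[ \mu(U_i^+U_j^-)\subseteq E_\sigma\cap V_{\sigma\cup L}=E_{\sigma\cup L}\,(E_\sigma\cap M)\subseteq ZU_+^I. \]
Lemma~\ref{lem:pairs}(3) now shows that $AU_+^I=V_L$ for every open normal $\tw$-stable subgroup $A$ of $V_L$. Intersecting over $A$ gives $ZU_+^I=V_L$, and \eqref{eq:finite} gives $M\le Z$.
\end{proof}

\subsection{Affine type}
The closure of an affine Levi subgroup may act on its residue with a kernel. We therefore need the following statement for arbitrary completions.

\begin{theorem}\label{thm:affine}
If $W$ is irreducible affine of rank at least $3$, then $\nub(\tw)=1$ for every $w\in W$ of infinite order.
\end{theorem}
\begin{proof}
A power of $w$ is a translation $t$. Translations are straight and standard, and $\nub(\wt t)\le M$ by Proposition~\ref{prop:BM}. So we must show that $\nub_M(\wt t)=1$.

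The \emph{direction} of a root is its inner unit normal. Up to scaling, the directions form an irreducible finite root system of rank at least $2$. For a set $\Theta$ of directions, let $F_\Theta$ be the closed group generated by the root groups with direction in $\Theta$. Define $F^+_\Theta$ in the same way, using only positive roots. For a direction $a$ put $M_a=F_{\{a,-a\}}\cap M$.

\smallskip
\emph{Claim 1: If $\Theta$ lies in an open half-space, then $F_\Theta\cap M=1$.}

Every element of $F_\Theta$ is a limit of elements of finite groups $U(\Psi)$, where $\Psi=\Phi[d]\setminus\Phi[d']$ for chambers $d,d'$. A further chamber $d''$ splits $\Psi$ into the set $\Psi_1$ of roots containing it and the complement $\Psi_2$. All three sets are prenilpotent and closed under intervals, so $|U(\Psi)|=|U(\Psi_1)|\,|U(\Psi_2)|$. Since $U(\Psi_2)\cap H_{d''}=1$, we obtain $U(\Psi)\cap H_{d''}=U(\Psi_1)$. Repeating this argument, an element of $U(\Psi)$ fixing a finite set $\Omega\subseteq\Sigma$ lies in $E_\Omega$. By (FPRS), a limit of such elements which fixes $\Sigma$ is trivial.

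\smallskip
\emph{Claim 2: $M_a$ normalizes $E_\beta$ for every root $\beta$.}

Let $g\in M_a$ and let $b$ be the direction of $\beta$. It suffices to find $\Theta\ni b$ as in Claim~1 with $gU_\beta g\inv\le F_\Theta$, since then $gU_\beta g\inv\le F_\Theta\cap E_\beta M=E_\beta$. If $b\neq\pm a$, take the directions in $\RR_{>0}b+\RR a$. The commutation relations show that $F_{\{a,-a\}}$ normalizes $F_\Theta$.

If $b=\pm a$, write $\beta=r_{\gamma_1}\gamma_k=\gamma_2$, where $\gamma_1,\dots,\gamma_k$ is a positive system of a spherical residue of rank~$2$ in its natural order, and $k\ge3$. Let $\Theta$ be the set of directions of the $\gamma_i$. Lift $r_{\gamma_1}$ to $u'uu''$ with $u\in U_{\gamma_1}$ and $u',u''\in U_{-\gamma_1}$. As $u''$ centralizes $U_{\gamma_k}$, we have $u'^{-1}U_\beta u'=uU_{\gamma_k}u\inv$. Also $[U_\beta,u']\subseteq U_{\gamma_3}\cdots U_{\gamma_k}$. Thus $U_\beta\le\langle U_{\gamma_i}\mid i\ne2\rangle$, and the first case gives $gU_\beta g\inv\le F_\Theta$.

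\smallskip
By Claim~2 the groups $M_a$ normalize all the $F_\Theta$, all the $F_\Theta^+$, and one another. Let $A$ be their product.

\smallskip
\emph{Claim 3: $A=M$.}

We vary the positive system, as in \cite[\S6.4]{BT72}. Lemma~\ref{lem:straighten}, applied to the smallest strip around $c$ bounded by walls orthogonal to $a$, gives $F_a^+F_{-a}^+\subseteq F_{-a}^+M_aF_a^+$. By symmetry, $F_a^+AF_{-a}^+=F_{-a}^+AF_a^+$. If $\Theta$ is a positive system of directions, $a\in\Theta$ is simple and $\Theta'=\Theta\setminus\{a\}$, then
\[ F_{-\Theta}^+AF_\Theta^+=F_{-\Theta'}^+\,(F_{-a}^+AF_a^+)\,F_{\Theta'}^+. \]
This compact set is therefore unchanged when $a$ is replaced by $-a$, and so is independent of $\Theta$. It is stable under left multiplication by all positive root groups, hence equals $V$. The outer factors are the groups $E_1^-$ and $E_0^+$ of a translation in general position. Uniqueness of middle terms gives $A=M$.

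\smallskip
By (N3) it remains to see that $M_a\cap\con(\wt t)=1$. Root groups have bounded order, so a lift of any translation orthogonal to $a$ has a power centralizing $M_a$. Choose a direction $b\ne\pm a$ not orthogonal to $a$, and let $\tau\in F_{\{b,-b\}}\cap N$ lift a nontrivial translation along $b$. A power of $\wt t$ acts on $M_a$ as a power of $\tau$. Up to inverting $\tau$, it thus suffices to consider $g\in M_a\cap\con(\tau)$. Since $g$ normalizes $F_{\{b,-b\}}$, all the elements $\tau^ng\tau^{-n}g\inv$ lie in $M_b$. In the limit we get $g\in M_a\cap M_b$. The translations orthogonal to $a$ or to $b$ generate a finite index subgroup of the translation group. So a power of $\tau$ centralizes $g$, and $g=1$.
\end{proof}

\section{The nub of arbitrary elements}\label{sec:general}

Call $I\subseteq S$ a \emph{Levi subset} if $U_\alpha$ fixes $R_I(c)$ pointwise for all $\alpha\in\Phi_+\setminus\Phi(I)$. In a Kac--Moody group every subset is Levi (\cite[\S6.1]{BM25}). For general RGD systems we have the following.

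\begin{lemma}\label{lem:levi}
Spherical subsets, irreducible affine subsets of rank at least $3$, and the sets $\supp(w)^\perp$ with $w$ straight and standard are Levi. So is any union of pairwise orthogonal Levi subsets.
\end{lemma}
\begin{proof}
The statement on unions follows from \cite[Lemma~2.10]{BM25}. Let $\alpha\in\Phi_+\setminus\Phi(I)$. If $\alpha\in\Phi(I^\perp)$, then $U_\alpha$ centralizes $G^I$ and hence fixes $R_I(c)=G^Ic$. So assume $\alpha\notin\Phi(I\cup I^\perp)$.

If $I$ is spherical, then $U_\alpha$ fixes $\Sigma_I$ and all panels of $R_I(c)$ meeting it, so Tits' rigidity theorem applies (\cite[\S5.9]{AB08}). If $I=\supp(w)^\perp$, then $\alpha\supseteq\Omega_w$ and Proposition~\ref{prop:BM} applies.

Let $I$ be irreducible affine of rank at least $3$. Put $Q=\bigcap_t\nub(\wt t)$, where $t$ runs over the nontrivial translations of $W_I$. Proposition~\ref{prop:BM} gives $U_\alpha\le Q$ and $\nub(\wt t)\le V_{\Sigma_I}$. Let $u\in U_\beta$ with $\beta\in\Phi(I)$. There is a translation $t_0\ne1$ fixing $\beta$, and a power of $\wt t_0$ centralizes $u$. Hence $uQu\inv\le\nub(\wt t_0)\le V_{\Sigma_I}$. For arbitrary $t$ we have $u\in P_{\wt t}$ after possibly inverting $t$. By (N1),
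\[ uQu\inv\le\ov{\con(\wt t)}\cap V_{\Sigma_I}=\nub(\wt t). \]
Thus $G^I$ normalizes $Q$. As $Q$ fixes $c$, it fixes $R_I(c)$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $w$ be straight and standard with support $J$, and suppose that all rank~$2$ components of $J$ are Levi. Then
\[ \nub(\tw)=\big(\Fix_H(L_w)\cap\ov{U_{(K)}}\big)\cdot\prod_{J'}\nub_{H^{J'}}(\tw_{J'}), \]
where $J'$ runs over these components. In particular, Theorem~\ref{thmA} holds.
\end{theorem}
\begin{proof}
We choose $\tw$ as a product of lifts $\tw_{J'}\in G^{J'}$ over all components of $J$.

\smallskip
\emph{Step 1: The groups $Y$ and $Y^\pm$.}
The set $K$ is Levi by Lemma~\ref{lem:levi}, and $U_{(K)}\cap U_+^K=1$ by \eqref{eq:levi}. Hence $U_+=U_{(K)}\rtimes U_+^K$, and $U_{(K)}$ is the normal closure in $U_+$ of the $U_\alpha$ with $\alpha\in\Phi_+\setminus\Phi(K)$. By \eqref{eq:unip} it is normalized by the lifts of $W_K$, hence by $G^K$. Put
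\[ Y^\pm=\ov{U_{(K)}}\cap\Fix_H(\{w^{\pm n}c\mid n\ge0\}),\qquad Y=Y^+\cap Y^-. \]
These compact groups are normalized by $V_L$.

As $w$ normalizes $W_K$, the residues $R_K(w^nc)$ are cut by the same walls of $\Sigma$. They are thus stabilized by $G^K$ and pairwise parallel (\cite[Proposition~21.19]{MPW15}). So an automorphism fixing $R_K(c)$ pointwise fixes $w^nc$ if and only if it fixes $R_K(w^nc)$ pointwise. It follows that $G^K$ normalizes $Y$. With \eqref{eq:unip} it also follows that $U_{(K)}\cap H_{w^nc}\le\tw^nU_{(K)}\tw^{-n}$. Taking closures, we see that $Y$ is $\tw$-stable.

\smallskip
\emph{Step 2: $Y\le\nub(\tw)$.}
Let $Y_0=\nub_Y(\tw)$. A root in $\Phi(K)$ is fixed by a power of $w$ or lies in $\pm\Phi_w$, so its root group lies in $P_{\tw}\cup P_{\tw\inv}$. By (N2), $G^K$ normalizes $Y_0$.

Let $F^\pm$ be the closed group generated by the root groups of the positive roots in $(\pm\Phi_w)\setminus\Phi(K)$. Then $F^\pm\le Y^\pm$, and Lemma~\ref{lem:straighten} gives $Y^\pm=F^\pm Y$. Hence
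\[ F^\pm Y_0=\ov{Y^\pm\cap\con(\tw^{\mp1})} \]
is a group normalized by $V_L$.

Let $J'$ be an indefinite component of $J$. The group $U_+^{J'}$ fixes $R_{K\setminus J'}(c)$, so those of its elements which fix the finite residue $R_{K\cap J'}(c)$ lie in $U_{(K)}$. Together with \eqref{eq:levi}, this shows that $V^{J'}\cap Y$ is the fixator of $L_{w_{J'}}\cup R_{K\cap J'}(c)$ in $V^{J'}$. By Theorem~\ref{thm:indef} and Proposition~\ref{prop:BM}, this fixator is $\nub_{H^{J'}}(\tw_{J'})$. In particular $V^{J'}\cap Y\le Y_0$.

The groups $F^\pm$ are commuting products of subgroups of these $V^{J'}$. Taking middle terms in each $V^{J'}$, we obtain $F^+F^-\subseteq F^-Y_0F^+$. Therefore $X=F^-Y_0F^+$ is a compact group. It contains $U_\alpha$ for all $\alpha\in\Phi_+\setminus\Phi(K)$: either $\alpha\in\pm\Phi_w$, or $\alpha\supseteq\Omega_w$ and $U_\alpha\le Y\cap\con(\tw)$. It is normalized by $U_+^K$, because the root groups of $J^\perp\cup\Jaff$ centralize $F^\pm$, and the positive root groups of $\Jsph$ lie in $V_L$. Hence $X\supseteq\ov{U_{(K)}}$, and $Y\le X\cap V_L=Y_0$.

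\smallskip
\emph{Step 3: The quotient $V_L/Y$.}
Write $g\in V_L$ as $g_1g_2$ with $g_1\in\ov{U_{(K)}}$ and $g_2\in V^K$. Then $g_2$ acts on $R_K(c)$ as $g$ does. It therefore fixes the projection of $L$ to $\Sigma_K$, and hence fixes $L$ by \eqref{eq:levi}. Thus
\begin{equation}\label{eq:VL}
V_L=Y\cdot(V^K\cap V_L).
\end{equation}
In the same way, $V^K\cap V_L$ is the commuting product of $V^{J^\perp\cup\Jsph}$ and the groups $V^{J'}\cap V_L$, where $J'$ runs over the components of $\Jaff$. A power of $\tw$ centralizes the first factor. On $V^{J'}\cap V_L$ the nub of $\tw$ is $\nub_{H^{J'}}(\tw_{J'})$, which is trivial for $|J'|\ge3$ by Theorem~\ref{thm:affine}. The result now follows from \eqref{eq:CV} and (N3).
\end{proof}

\section{Rank 2 and Kac--Moody groups}\label{sec:rank2}

\subsection{Twin trees}\label{ss:tree}
Let $W$ be infinite dihedral and let $w$ generate its translations. In the notation of Section~\ref{sec:straight}, we have $\Sigma=\{c_i\mid i\in\ZZ\}$ and $V_L=M$.

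Every $y\in E_k^-\setminus E_{k+1}^-$ can be written as $y=z\nu z'$, where $z,z'\in E_k^+$ and $\nu\in NM$ induces $r_{\alpha_k}$ on $\Sigma$. Indeed, $E_k^+$ is transitive on the apartments containing $\alpha_k$ (\cite[Proposition~3.8]{BM25}), and we choose $z,z'$ with $z(-\alpha_k)=y\alpha_k$ and $z'^{-1}(-\alpha_k)=y\inv\alpha_k$. For $y\in U_k^-$ one can take $z,z'\in U_k^+$ and $\nu\in N$. For any $x\in H$ we then have
\begin{equation}\label{eq:shift}
xy=y\cdot z'^{-1}\cdot\nu\inv(z\inv xz)\nu\cdot z'.
\end{equation}

\begin{proposition}\label{prop:tree}
We have $D\le\nub(\tw)$. Equality holds if some $E_{i_0}^+$ is normal in $E^+$.
\end{proposition}
\begin{proof}
The closed group generated by the $M$-conjugates of $E^\pm$ lies in $C^\pm=E^\pm Z$. So it equals $E^\pm D^\pm$, and $D\le Z$. The compact group $D$ is normalized by $NM$, and $E^\pm D$ is a group normalized by $M$. Hence $\bar\mu=\mu\bmod D$ is invariant under left multiplication by $E^-D$ and right multiplication by $E^+D$.

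Assume now that $E_{i_0}^+$ is normal. Conjugating by $N$, we see that $E_i^\pm$ is normal in $E^\pm$ for all $i\in i_0+2\ZZ$. For $r>0$, call $(x,y)$ an \emph{$r$-pair} if $x\in E_i^+$ and $y\in E_j^-$ for some $i,j\in i_0+2\ZZ$ with $j-i\ge r$.

We claim that $\bar\mu(xy)\to1$ as $r\to\infty$, uniformly over $r$-pairs with $x\in E_0^+$. If $y\notin E_1^-$, then $y\in E_k^-\setminus E_{k+1}^-$ with $j\le k\le0$. In \eqref{eq:shift} we have $z\inv xz\in E_i^+$. So $\bar\mu(xy)=\bar\mu(x'y')$ with $x'=z'^{-1}\in E_k^+\le E_{2k-j}^+$ and $y'\in E_{2k-i}^-$. This is again an $r$-pair, with $x'\in E_0^+$ and $y'\in E_{k+1}^-$. After finitely many steps we may thus assume $y\in E_1^-$. For large $r$ one of $x,y$ is then close to $1$. As $\mu$ is uniformly continuous on $V$ and trivial on $E_0^+\cup E_1^-$, the claim follows.

Let $g\in M\cap\con(\tw)$. For each $k\le0$ choose a nontrivial $y=z\nu z'\in U_k^-$. The element $g$ fixes balls around $c_k$ whose radii tend to infinity as $k\to-\infty$. So $gyg\inv\in yy'D$, where $y'\in E_{k+r_k}^-$ and $r_k\to\infty$. We compute $\bar\mu(\nu\inv gyg\inv)$ from this expression, and also from $gyg\inv=(gzg\inv)(g\nu g\inv)(gz'g\inv)$. This gives
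\[ \bar\mu(z'y')=\nu\inv g\nu\,g\inv D. \]
As $k\to-\infty$ the left side tends to $1$ by the claim. Also $\nu\inv g\nu\to1$, because $\tw^{-k}\nu$ stays in a finite set. Hence $g\in D$, and $Z\le D$ by (N2).
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
By Theorem~\ref{thm:general}, we must show that $\nub_{H^{J'}}(\tw_{J'})=D_{J'}$ for each rank~$2$ component $J'$. Let $-m,-n$ be its Cartan integers.

If $mn=4$, the main theorem of \cite{BM25} shows that the nub of $\tw_{J'}$ in $\Gpma$ meets $V^{J'}\le\ov G$ trivially. So both groups are trivial for $H=\ov G$. By (N3) the same holds for the geometric completion, which is a quotient of $\ov G$ by a compact normal subgroup.

Let $mn>4$. Comparing norms in the Kac--Moody root system shows that $U_i^+$ and $U_j^+$ commute for $i<j$, unless $\min(m,n)=1$, both roots are short and $j=i+2$. In that case their commutator lies in $U_{i+1}^+$ (see also \cite[\S2]{CR12}). Hence $E_i^+$ is normal in $E^+$ whenever $\alpha_i$ has maximal length, and Proposition~\ref{prop:tree} applies.\qed

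\subsection{Proof of Theorem~\ref{thmC}}
We keep the notation of \S\ref{ss:tree}. Since $m,n\ge2$, the groups $E^\pm$ are abelian. Let $u_i^\pm\colon\FF_q\to U_i^\pm$ be the usual parametrizations. For $x\in U_i^+$ and $y=u_j^-(\lambda)$, where $i<j$ and $\lambda\ne0$, equation \eqref{eq:shift} reads
\begin{equation}\label{eq:KM}
xy=y\cdot u_j^+(\mp\lambda\inv)\cdot x'\cdot u_j^+(\pm\lambda\inv),\qquad x'=\nu\inv x\nu\in U_{2j-i}^-.
\end{equation}
If $x=u_{j-1}^+(\xi)$, then $x'=u_{j+1}^-(\pm\xi\lambda^{m_j})$, where $m_j$ alternates between $m$ and $n$. The signs do not depend on $\xi$ or $\lambda$. In particular,
\begin{equation}\label{eq:sets}
\mu(U_i^+U_j^-)=\mu(U_j^+U_{2j-i}^-).
\end{equation}

\smallskip
(1) Assume that neither $m$ nor $n$ is congruent to a power of $p$, and that $Z\neq M$. We show that $(m,n)$ is exceptional.

Let $A\ne M$ be an open normal subgroup of $M$ normalized by $N$. Such subgroups exist by (N2), since $\langle\tw\rangle$ has finite index in $N$. Put $\chi=\mu\bmod A$. By Lemma~\ref{lem:pairs} there is a largest $r=r(A)\ge1$ such that $\chi$ is nontrivial on some $U_i^+U_{i+r}^-$. For $j-i>r$ the group $X_{i,j}$ is normalized by $M$, so $\chi$ is a homomorphism on $V_{i,j}$ with kernel $X_{i,j}$.

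For $j=i+r$, the group $X_{i-1,j+1}$ is normal in $V_{i,j}$. In the quotient, $U_i^+$ centralizes $M/A$, because $[U_i^+,M]\le X_{i,j+1}\cap V_{i-1,j+1}$. The same holds for $U_j^-$. Hence
\[ b_i(x,y)=\chi(xy)=\chi(y\inv xyx\inv)\qquad(x\in E_i^+Z,\ y\in E_j^-Z) \]
depends only on the components of $x$ and $y$ in $U_i^+$ and $U_j^-$. It defines a biadditive map $\FF_q\times\FF_q\to M/A$ with central values. Its right kernel is $T$-invariant, hence stable under multiplication by squares. As the squares span $\FF_q$, this kernel is trivial unless $b_i$ is.

Let $M_i$ be the subgroup of $M$ fixing every chamber adjacent to a chamber of the panel through $c_{i-1}$ and $c_i$. By the panel property following \eqref{eq:unip}, an element of $M$ lies in $M_i$ as soon as it fixes either $U_i^+c_{i-2}$ or $U_i^-c_{i+1}$ pointwise.

\smallskip
\emph{Claim 1: If $r(A)\ge2$, then $Z\le M_l$ for some $l$.}

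Let $l=k+r-1$, and take $x\in U_k^+$, $y\in U_l^-$ and $g\in Z$. Write $gxg\inv=hx$ and $gyg\inv=yh'$, with $h\in E_{k-1}^+Z$ and $h'\in E_{l+1}^-Z$. Also write $xy=y_1\mu(xy)x_1$, with $y_1\in yE_{l+1}^-$ and $x_1\in E_{k-1}^+x$. Then $gxyg\inv=(hy_1)\,\mu(xy)\,(x_1h')$. Factorize $hy_1\in V_{k-1,l}$ and $x_1h'\in V_{k,l+1}$, and use that $\chi$ is a homomorphism on $V_{k-1,l+1}$. We obtain
\[ \chi(xy)=\chi(gxyg\inv)=b_{k-1}(h,y)\,\chi(xy)\,b_k(x,h'). \]
Suppose that $b_k$ is nontrivial, and that either $b_{k-1}$ is trivial or $g\in M_k$. Then $b_{k-1}(h,y)=1$, so $b_k(x,h')=1$ for all $x$. Thus $h'$ fixes $c_{l+1}$ for all $y$, which means $g\in M_l$.

This proves the claim if some $b_i$ is trivial. Otherwise $Z\cap M_k\le M_{k+r-1}$ for all $k$. An element of $Z\cap\con(\tw)$ lies in $M_k$ for all sufficiently negative $k$, and hence for all $k$. The claim follows by density.

\smallskip
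\emph{Claim 2: We can choose $A$ with $r(A)=1$.}

By Claim~1 we may assume $Z\le M_l$. Then $M_l$ contains an open $\tw$-stable subgroup, so the intersection $A'$ of its $N$-conjugates is open. It suffices to prove, for every $l$, that $M_l\ne M$ and that $\mu(U_i^+U_j^-)\subseteq M_l$ whenever $j-i\ge2$; then $r(A')=1$.

Identify the chambers $u_l^-(\lambda)u_{l+1}^-(\lambda')c_{l+1}$ with the points $(\lambda,\lambda')\in\FF_q^2$. The group $V_{c_{l-1}}$ acts on this plane. The subgroup $M$ fixes the origin and acts with kernel $M_l$. The subgroup $E_l^-$ induces all translations, and $E_{l+1}^-$ induces those in the second coordinate. By \eqref{eq:KM}, the group $E_{l-2}^+$ acts trivially, and $u_{l-1}^+(\xi)$ acts by
\[ (\lambda,\lambda')\mapsto(\lambda,\lambda'\pm\xi\lambda^{m_l}). \]
If $M_l=M$, then $V_{l-2,l}=E_l^-ME_{l-2}^+$ induces exactly the translations. As it is normalized by $U_{l-1}^+$, the map $\lambda\mapsto\lambda^{m_l}$ is additive, hence a field automorphism. This contradicts our assumption on $m$ and $n$.

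Now let $j-i\ge2$. By \eqref{eq:sets} we may assume $i<l\le j$. Then any $x\in U_i^+$ and $y\in U_j^-$ commute on the plane. Their commutator lies in $E_{j+1}^-\,\mu(xy)\,E_{i-1}^+$. So $\mu(xy)$ acts as a translation fixing the origin, and $\mu(xy)\in M_l$. This proves the claim.

\smallskip
Let $r(A)=1$. The values of the $b_i$ generate an elementary abelian $p$-group $F$, which we write additively. Expand
\[ b_i(\xi,\lambda)=\sum_{s,t\in\ZZ/e\ZZ}f^i_{s,t}\,\xi^{p^s}\lambda^{p^t},\qquad f^i_{s,t}\in F\otimes\FF_q. \]
By \eqref{eq:KM} we have $b_i(\xi,\lambda)=\pm b_{i+1}(\lambda\inv,\xi\lambda^{m_{i+1}})$ for $\lambda\neq0$. Characters of $\FF_q^\times\times\FF_q^\times$ are linearly independent. So if $f^i_{s,t}\ne0$, there is $s'$ with $f^{i+1}_{s',s}\ne0$ and $m_{i+1}p^s\equiv p^t+p^{s'}$. Iterating, and taking successive differences of $t,s,s',\dots$, we find $d_0,d_1,\ldots\in\ZZ/e\ZZ$ with
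\[ m_{i+l}\equiv p^{-d_{l-1}}+p^{d_l}\pmod{q-1}\qquad(l\ge1). \]
For $0\le a,b<e$ the integer $p^a+p^b$ lies in $[2,q]$, so its residue determines the set $\{a,b\}$. Hence $\mathcal M_l=\{-d_{l-1},d_l\}$ depends only on the parity of $l$. For $l\ge2$ we have $d_{l-1}\in\mathcal M_{l-1}=\mathcal M_{l+1}$ and $-d_l\in\mathcal M_{l+1}$. Thus $-\mathcal M_l\subseteq\mathcal M_{l+1}$ for both parities, and equality holds. This says that $(m,n)$ is exceptional.

\smallskip
(2) Let $a,b$ be as in the definition of an exceptional pair. Let $\mathbb D$ be the division ring of skew Laurent series over $\FF_q$ with $t\lambda=\lambda^{p^{b-a}}t$. Embed two copies of $\mathrm{SL}_2(\FF_q)$ in $\mathrm{GL}_2(\mathbb D)$: the first by raising entries to the power $p^a$, the second by conjugating with $\begin{psmallmatrix}0&t\inv\\1&0\end{psmallmatrix}$. Their upper unitriangular elements become $\begin{psmallmatrix}1&\lambda^{p^a}\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\\lambda t&1\end{psmallmatrix}$. The two tori commute. The element $\mathrm{diag}(\zeta,\zeta\inv)$ of the first copy multiplies the parameter $\lambda$ of the second by $\zeta^{-m}$, and that of the second copy multiplies the parameter of the first by $\zeta^{-n}$. On the opposite root groups they act by the inverse factors.

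As $W$ acts freely on $\Phi$, the remaining relations in Tits' presentation define the other root groups as conjugates, and require each of the two families $(U_i^\pm)_i$ to commute. They hold here, since one family is sent to upper and the other to lower unitriangular matrices. We obtain a homomorphism $G\to\mathrm{GL}_2(\mathbb D)$. It induces a map from $\mathcal B$ to the Bruhat--Tits tree which is bijective on panels, hence an isomorphism. So $H$ acts on $\mathcal B$ through $\mathrm{PGL}_2(\mathbb D)$.

There the contraction groups of $\tw^{\pm1}$ are the two unitriangular groups, so $Z$ acts trivially. On the other hand, $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}\begin{psmallmatrix}1&0\\t&1\end{psmallmatrix}$ comes from $U_+$ and has middle term $\mathrm{diag}(1+t,(1+t)\inv)$. This element has infinite order in $\mathrm{PGL}_2(\mathbb D)$.\qed

\subsection{Proof of Corollary~\ref{corD}}
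Take $H=\ov G$. The inclusion $\subseteq$ is clear. Conversely, $\ov G\cap\nub_{\Gpma}(\tw)$ lies in $V_L$ by \cite[Proposition~5.2]{BM25}. By \eqref{eq:VL} and Theorem~\ref{thm:general}, it suffices to consider its elements in $V^K$. By the main theorem of \cite{BM25}, the only roots supported in $K$ which contribute to $\nub_{\Gpma}(\tw)$ are the imaginary roots of the rank~$2$ components $J'$ of $J$ with indefinite Cartan matrix. Hence $V^K\cap\nub_{\Gpma}(\tw)$ lies in the product of the corresponding groups $M^{J'}$. These are contained in $\nub_{\ov G}(\tw)$ by Theorems~\ref{thmC}(1) and~\ref{thm:general}.\qed

\end{document}
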